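# Optimal reductions from Laplace, exponential and uniform location models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lou, Bresler and Pananjady gave efficient procedures that approximately transform a Laplace, exponential or uniform observation with unknown location into a sample from a target model. We study the smallest possible error of such a transformation, the Le Cam deficiency. For Laplace and exponential sources, we compute it exactly for every log-concave location target, and give an explicit optimal reduction when the target is smooth. For an arbitrary target family, we characterize it up to a logarithmic factor, show that this factor cannot be removed, and give a nearly optimal polynomial-time reduction. For the uniform source and Gaussian targets with a Lipschitz link, we find the optimal error exponent. Finally, we prove that entry-by-entry reductions between product location models are optimal up to a factor of 17 in every dimension, and find the exact limit profile of the high-dimensional Laplace-to-Gaussian transition.

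## 1 Introduction

Consider two statistical models with a common parameter set, a source $\mathcal U=(P_\theta)_{\theta\in\Theta}$ and a target $\mathcal V=(Q_\theta)_{\theta\in\Theta}$. A *reduction* is a randomized map that receives one draw from $P_\theta$, is not told $\theta$, and tries to return a draw from $Q_\theta$. The smallest achievable worst-case error in total variation is the deficiency $\delta$ of Le Cam [8].

Lou, Bresler and Pananjady [9] constructed efficient reductions for several models with a continuous parameter. They solve a deconvolution problem to obtain a signed kernel, discard its negative part, and renormalize. Their three theorems bound the resulting error for Laplace, exponential and uniform sources. For example, they map $\mathsf{Lap}(\theta,b)$ to $\mathcal N(\theta,\sigma^2)$, for $\sigma\ge b$, with error $6e^{-\sigma^2/2b^2}$ plus an arbitrarily small sampling error.

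These are upper bounds. The authors ask whether their construction is optimal, and whether the optimal kernel can be found for interesting models [9, Section 6]. This is our first question:

> *How small can the error of a reduction be, and which reduction attains it?* (Q1)

Their high-dimensional applications transform each coordinate separately. A general reduction may use all coordinates at once, which raises a second question:

> *How much is lost by working one entry at a time?* (Q2)

### 1.1 Related work

**Single-sample reductions.** Reductions from two-point sources are a standard tool for transferring computational hardness [3, 11]. Continuous parameters were treated in [9], the work closest to ours, and Gaussian sources in [10].

**Comparison of location models.** Boll [2] and Torgersen [13] showed that reductions between location models may be taken to add independent noise. Torgersen also gave a duality method for computing deficiencies, and used it to quantify the value of additional observations in rectangular, exponential and normal models. Lemma 1 below comes from this theory.

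**Other related papers.** Gupte and Sundararajan [6] characterized the exact post-processings of the discrete Laplace mechanism by a three-point inequality; see also [7]. Theorem 2 is an approximate, continuous counterpart. Our general algorithm adapts the sampled linear program of Dughmi and Xu [4]. The total variation distance between two given product measures is known up to constants [1, 12]. In (Q2), the output of a reduction need not be a product measure.

### 1.2 Contributions and organization

The table compares our scalar results with those of [9]. Here $r=\sigma/b$, $\phi$ is the standard normal density, and $F$ is an $\alpha$-Lipschitz link.

| Source and target | Result of [9] | This paper |
|---|---|---|
| Laplace to Gaussian | $\delta\le 6e^{-r^2/2}$ for $r\ge1$ | Exact value for all $r$, with $\delta\sim\frac4e\,\phi(r)/r^3$ |
| Exponential or Laplace to log-concave | Upper bound for the exponential source | Exact value for every target |
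| Exponential or Laplace to a general family | Upper bound for differentiable families | Two-sided bounds for every family |
| Uniform to $\mathcal N(F(\theta),\sigma^2)$ | $\delta\le10e^{-\sigma^2/200\alpha^2}$ | $\delta\le2e^{-2(\log 2)^2\sigma^2/\alpha^2}$, with optimal exponent; $\delta=0$ for monotone $F$ |

Section 2 gives background and shows that thresholding a signed kernel can be far from optimal. Section 3 gives a general nearly optimal algorithm. Section 4 contains the results in the table, and Section 5 answers (Q2) for location models. Section 6 lists open problems, and Section 7 contains the proofs.

## 2 Background and preliminary observations

### 2.1 Definitions and notation

Sample spaces are standard Borel. For a Markov kernel $K$, let
$$\delta(\mathcal U,\mathcal V;K)=\sup_{\theta\in\Theta}\mathsf{d_{TV}}(KP_\theta,Q_\theta),\qquad \delta=\inf_K\delta(\mathcal U,\mathcal V;K),$$
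where $\mathsf{d_{TV}}(P,Q)=\sup_A|P(A)-Q(A)|$. The location model with noise $P$ consists of the laws of $\theta+W$ with $W\sim P$. Its parameter ranges over the whole space unless stated otherwise.

We write $Qh=\int h\,dQ$ and $x_\pm=\max(\pm x,0)$. The unit point mass at $x$ is $\mathsf e_x$, and $\partial$ is the distributional derivative. The standard normal distribution function is $\Phi$, with $\bar\Phi=1-\Phi$, and $\phi_\sigma$ is the density of $\mathcal N(0,\sigma^2)$. The symbols $c,C,\lesssim,\asymp$ involve only universal constants. As in [9], running times assume real arithmetic.

### 2.2 Two classical tools

The first tool is the *randomization criterion* [8; 14, Chapter 6]. If the source is dominated, then $\delta$ is the supremum of the Bayes risk in $\mathcal U$ minus the Bayes risk in $\mathcal V$. The supremum is over finitely supported priors, finite decision sets, and losses with values in $[0,1]$.

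The second gives lower bounds for location models.

**Lemma 1** (cf. [13]). *Consider location models on $\mathbb R^n$ with source noise $W\sim P$ and target noise $Q$. If a measurable function $h$ takes values in an interval of length $L$, then*
$$L\delta\ \ge\ Qh-\sup_{x\in\mathbb R^n}\mathbb E\,h(x+W).$$

### 2.3 How good is thresholding?

Take the source $\mathsf{Lap}(\theta,1)$ and a Bernoulli target with success probability $\frac14+\omega^{-1}\cos\omega\theta$, where $\omega\ge4$. Ignoring the observation shows that $\delta\le1/\omega$.

The signed kernel of [9] gives success the weight $\frac14+(\omega+\omega^{-1})\cos\omega x$. After thresholding and renormalizing, it always outputs success when $\cos\omega X\ge1/\omega$. The probability of this event tends to $1/2$ as $\omega\to\infty$. The thresholded kernel therefore has error at least $\frac14-o(1)$, although $\delta\to0$.

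## 3 An oracle algorithm with nearly optimal error

Our first result applies to the Laplace, Erlang and uniform sources of [9]. The target may have any sample space.

**Proposition 1.** *Let the source be a location model on $\mathbb R$, with $\Theta$ an interval. Suppose its noise has a finite mean, a density of bounded variation, and a distribution function that we can evaluate. Suppose also that we can sample from each $Q_\theta$ and evaluate its density with respect to a common measure. Let $\epsilon\in(0,1)$.*

*(a) If $\mathsf{d_{TV}}(Q_\theta,Q_{\theta'})\le\Lambda|\theta-\theta'|$ for all $\theta,\theta'$, there is a reduction with error at most $\delta+\epsilon$ that runs in time polynomial in $1/\epsilon$ and $\Lambda$.*

*(b) With no continuity assumption, there is a reduction with error at most $3\delta+\epsilon$ that runs in time polynomial in $1/\epsilon$.*

The algorithm samples candidate outputs and chooses among them by solving a linear program. Thus, for these sources, requiring polynomial time costs almost nothing, and the main task is to determine $\delta$.

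## 4 Concrete reductions

### 4.1 Laplace and exponential sources with log-concave targets

Let the source noise be $W=bE-aE'$, where $b>0$, $a\ge0$, and $E,E'$ are independent $\mathsf{Exp}(1)$ variables. The Laplace source has $a=b$ and the exponential source has $a=0$. Let the target noise $Q$ have a log-concave density $f=e^{-\psi}$. For $-\infty\le u\le v\le\infty$ and $t\ge0$, define
$$\Psi(u,v,t)=e^{-t}\,Q\big([u,v]^c\big)-Q\big([u-at,\,v+bt]^c\big).$$

**Theorem 1.** *(a) For every log-concave density $f$,*
$$\delta=\sup_{u\le v,\ t\ge0}\Psi(u,v,t).$$

*(b) Suppose $\psi\in C^2(\mathbb R)$. Then the supremum is attained at a point $(u,v,t)$ with $t>0$. If $u=v$, let $\mu=\mathsf e_u$. Otherwise let*
$$\mu=\mathbf 1_{(u,v)}\,f\big[(1-b\psi')(1+a\psi')+ab\,\psi''\big]dx+bf(u)\big(1+a\psi'(u)\big)\mathsf e_u+af(v)\big(1-b\psi'(v)\big)\mathsf e_v,\tag{1}$$
*omitting atoms at infinite endpoints. Then $\mu$ is a probability measure, and adding an independent draw from $\mu$ is a reduction with error exactly $\delta$.*

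On $(u,v)$, the density in (1) is the signed kernel of [9]. The optimal reduction cuts this kernel off at $u$ and $v$ and places the remaining mass at the cut points.

For Gaussian targets, put $r=\sigma/b$. Let $z$ be the unique solution of $\phi(z)=r\bar\Phi(z)$, and set
$$H(r)=e^{-2r(r-z)}\,\bar\Phi(z)-\bar\Phi(2r-z).$$

**Corollary 1.** *Let the target be $\mathcal N(\theta,\sigma^2)$. For the exponential source, $\delta=H(r)$ for all $r>0$. For the Laplace source,*
$$\delta=\begin{cases}2H(r),&r>\sqrt{2/\pi},\\ \mathsf{d_{TV}}\big(\mathsf{Lap}(0,b),\mathcal N(0,\sigma^2)\big),&r\le\sqrt{2/\pi},\end{cases}$$
*and, once $z$ is computed, an optimal reduction runs in constant expected time. As $r\to\infty$, we have $H(r)\sim\frac2e\,\phi(r)/r^3$.*

So the exponent in [9, Theorem 1] is correct, and its bound exceeds the deficiency by a factor of order $r^3$. The least variance at which a Laplace mechanism can be turned into a Gaussian one with error $\epsilon$ is
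$$b^2\big(2\log(1/\epsilon)-3\log\log(1/\epsilon)+O(1)\big).$$

**Example 1 (uniform target).** Take $a=0$, $b=1$, and $Q$ uniform on $[0,w]$ with $w\ge1$. For fixed $t$, the best choices are $u=-\infty$ and $v=w-\min(t,w)$, which give $\Psi=e^{-t}\min(t,w)/w$. Hence $\delta=1/(ew)$. A target scale of order $1/\epsilon$ is therefore necessary, which answers the question in [9, Remark 3].

### 4.2 Laplace and exponential sources with arbitrary targets

Now let $(Q_\theta)_{\theta\in\mathbb R}$ be any family of distributions, and normalize the source scale to $b=1$. For $h>0$, define
$$D_hq(\theta)=\begin{cases}q(\theta)-\dfrac{q(\theta-h)+q(\theta+h)}{2\cosh h}&\text{for the Laplace source,}\\[2mm] q(\theta)-e^{-h}q(\theta+h)&\text{for the exponential source.}\end{cases}$$
Let
$$\Delta=\sup_{\theta,\ h>0,\ A}\ -D_h\big[Q_\cdot(A)\big](\theta)\ \in[0,1].$$

**Theorem 2.** *For either source and every target family,*
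$$\Delta/2\ \le\ \delta\ \le\ C\Delta\log(e/\Delta),$$
*where the right side is $0$ if $\Delta=0$. For either source, there are targets with arbitrarily small $\Delta>0$ and $\delta\ge c\Delta\log(e/\Delta)$.*

An accurate reduction therefore exists if and only if the target approximately satisfies inequalities involving at most three parameter values at a time. No differentiability or continuity is assumed. Under the oracle assumptions of Proposition 1, the upper bound is also attained in polynomial time, up to an additive $\epsilon$.

### 4.3 Uniform source

As in [9, Theorem 3], let $\Theta=[-\frac12,\frac12]$ and $P_\theta=\mathsf{Unif}[\theta-\frac12,\theta+\frac12]$. The target has density $q(y;\theta)=\phi_\sigma(y-F(\theta))$, where $F$ is $\alpha$-Lipschitz. Writing $q'$ for the derivative in $\theta$, define
$$\rho(y)=\frac12\Big(q(y;-\tfrac12)+q(y;\tfrac12)-\int_\Theta|q'(y;\theta)|\,d\theta\Big),\qquad\epsilon_\star=\int\rho_-(y)\,dy.$$

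**Theorem 3.** *Suppose $\sigma\ge\alpha$.*

*(a) An explicit reduction has error $\epsilon_\star$, and $\epsilon_\star\le2\exp\{-2(\log2)^2\sigma^2/\alpha^2\}$. It uses one evaluation of $F'$ and at most two evaluations of $\rho$ in expectation.*

*(b) If $\Theta$ splits into $m$ intervals on which $F$ is monotone, then $\delta\ge\epsilon_\star/(2m+2)$.*

*(c) If $F$ is monotone, then $\delta=0$. If $F(\theta)=|\theta|$, then $\delta\asymp\sigma^{-3}\exp\{-2(\log2)^2\sigma^2\}$.*

The constant in the exponent improves from $1/200$ to $2(\log2)^2\approx0.96$. The phase retrieval link $|\theta|$ shows that it cannot be improved further.

## 5 Consequences in high dimensions

Let $P_i$ and $Q_i$, for $1\le i\le n$, be any distributions with densities on $\mathbb R$. Let $\delta_n$ be the deficiency between the location models on $\mathbb R^n$ with noises $\bigotimes_iP_i$ and $\bigotimes_iQ_i$.

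Let $\mathcal H$ be the set of tuples of measurable functions $(h_1,\dots,h_n)$ with $|h_i|\le1$ and $\sum_iQ_ih_i^2\le1$. With $W_i\sim P_i$, define
$$\gamma=\sup_{h\in\mathcal H}\ \sum_{i=1}^n\Big(Q_ih_i-\sup_{x}\mathbb E\,h_i(x+W_i)\Big).$$

**Theorem 4.** *We have $\frac3{40}\min(1,\gamma)\le\delta_n\le\frac54\gamma$. Moreover,*
$$\delta_n\ \le\ \inf_{\mu_1,\dots,\mu_n}\mathsf{d_{TV}}\Big(\bigotimes_i(P_i*\mu_i),\ \bigotimes_iQ_i\Big)\ \le\ 17\,\delta_n,$$
*where the infimum is over probability measures on $\mathbb R$.*

Adding independent noise to each entry is thus within a factor of 17 of the best joint reduction, whatever the running time of the latter. For Laplace and Gaussian noise we can say more.

**Corollary 2.** *Let $P_i=\mathsf{Lap}(0,b)$ and $Q_i=\mathcal N(0,\sigma^2)$ for all $i$, with $r=\sigma/b\ge1$.*

*(a) With $N=n\phi(r)/r$, uniformly in $n$ and $r$,*
$$\delta_n\asymp\min\Big\{1,\ \frac{N}{r^2},\ \frac{\sqrt N}{r^2}\Big\}.$$

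*(b) If $r^2=2\log n-5\log\log n+s$ with $s$ fixed, then*
$$\lim_{n\to\infty}\delta_n=2\Phi\big(\sqrt{\lambda/2}\,\big)-1,\qquad\text{where }\lambda=\frac{e^{1-s/2}}{4\sqrt\pi}.$$

*Applying the reduction of Corollary 1 to each entry attains the order in (a) and the limit in (b).*

Part (b) locates the variance at which a Laplace mechanism for $n$ queries can be post-processed into a Gaussian mechanism. Summing the coordinate errors, even the optimal ones, would give the coefficient $3$ in place of $5$.

## 6 Discussion

Three problems remain. For Erlang sources of order at least two, Proposition 1 gives a nearly optimal reduction, but we have no formula for its error. The running time in Proposition 1 is polynomial in $1/\epsilon$, and we do not know whether it can be made polylogarithmic. Finally, the proof of Theorem 4 uses translation invariance, so it does not cover structured parameter sets or nonlinear links.

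## 7 Proofs

Symbols introduced within a proof are local to that proof.

### 7.1 Proof of Lemma 1

Fix a kernel $K$. Draw $\theta$ uniformly from $[-R,R]^n$, and let $X=\theta+W$ and $Y\sim K(\cdot\mid X)$. Then
$$\mathbb Eh(Y-\theta)\ge Qh-L\,\delta(\mathcal U,\mathcal V;K).$$
As $R\to\infty$, the total variation distance between $(X,W)$ and the independent pair $(\theta,W)$ tends to zero. Hence $(Y-X,W)$ is within $o(1)$ of an independent pair with second marginal $P$. Since $Y-\theta=(Y-X)+W$, we get $\mathbb Eh(Y-\theta)\le\sup_x\mathbb Eh(x+W)+o(1)$. ∎

### 7.2 Proof of Proposition 1

Here $O(\cdot)$ hides constants that depend on the source. It suffices to obtain excess error $O(\epsilon)$. For part (b), run the construction with $\Lambda=0$.

**Localization.** Partition $\mathbb R$ into windows of length $1/\epsilon$, with a uniformly random offset. For each window $I$ meeting $\Theta$, we build a reduction that is accurate for $\theta\in I\cap\Theta$. We run the one whose window contains $X$, and output an arbitrary point if that window misses $\Theta$. The window containing $X$ differs from the one containing $\theta$ with probability at most $\epsilon\,\mathbb E|W|$. So it suffices to treat a fixed $I$.

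**Discretization.** Let $T\subset I\cap\Theta$ be an $\epsilon/(1+\Lambda)$-net of size $k=O((1+\Lambda)\epsilon^{-2})$. Cover the $1/\epsilon$-neighborhood of $I$ by cells of length $\epsilon$. Let $\bar X$ be the cell containing $X$, or a special symbol if there is none. It takes $m=O(\epsilon^{-2})$ values $x$, with probabilities $p_\theta(x)$.

Drawing a uniform point from the cell recreates $P_\theta$ with error $O(\epsilon)$, by bounded variation and Markov's inequality. So some kernel $K$ acting on $\bar X$ has error at most $\delta+O(\epsilon)$ on $T$.

**Algorithm.** Let $\nu=k^{-1}\sum_{\theta\in T}Q_\theta$ and $L_\theta=dQ_\theta/d\nu\le k$. Draw $Y_1,\dots,Y_M$ independently from $\nu$. Over stochastic matrices $\kappa(l\mid x)$, maximize
$$V=\min_{\theta\in T}\ \sum_{l=1}^M\min\Big\{\sum_xp_\theta(x)\kappa(l\mid x),\ \frac{L_\theta(Y_l)}M\Big\}.\tag{2}$$
This is a linear program, and after rounding its coefficients it can be solved to accuracy $\epsilon$ in polynomial time. Output $Y_l$ with probability $\kappa(l\mid\bar X)$.

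**Analysis.** Fix $\theta\in T$. Place the $l$-th summand of (2) as a mass at $Y_l$, and take expectations. The resulting measure is dominated both by the law of the output and by $Q_\theta$. The error at $\theta$ is therefore at most $1-\mathbb EV$.

To bound $V$ from below, let $g_x$ be the density of the $\nu$-absolutely continuous part of $K(\cdot\mid x)$, truncated at $km/\epsilon$. Then
$$\int\min\Big\{\sum_xp_\theta(x)g_x,\ L_\theta\Big\}d\nu\ge1-\delta-O(\epsilon).\tag{3}$$
Indeed, the terms with $p_\theta(x)<\epsilon/m$ have total mass at most $\epsilon$. Truncating the other terms does not change the minimum, because $L_\theta\le k$.

The $m$ functions $g_x$ and the $k$ integrands in (3) are bounded by $km/\epsilon$. By Chebyshev's inequality and a union bound, for a polynomially large $M$ all their empirical means are accurate to within $\epsilon$ with probability at least $1-\epsilon$. On that event, the matrix $g_x(Y_l)/((1+\epsilon)M)$ is substochastic, and any stochastic matrix above it has $V\ge1-\delta-O(\epsilon)$. Thus the error on $T$ is at most $\delta+O(\epsilon)$.

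Finally, moving from $\theta$ to its nearest net point changes $P_\theta$ by $O(\epsilon)$. It changes $Q_\theta$ by at most $\epsilon$ in case (a). In general it changes $Q_\theta$ by at most $2\delta+O(\epsilon)$, by the triangle inequality and data processing. ∎

### 7.3 Proof of Theorem 1

**Lower bound.** For all $s\in\mathbb R$ and $t\ge0$,
$$\mathbb P(W>s+bt)\ge e^{-t}\,\mathbb P(W>s),\qquad\mathbb P(W<s-at)\ge e^{-t}\,\mathbb P(W<s).$$
These hold for $bE$ and $-aE'$ respectively, and are preserved by adding an independent variable. Hence the function
$$h=e^{-t}\,\mathbf 1_{[u,v]^c}-\mathbf 1_{[u-at,\,v+bt]^c}\tag{4}$$
satisfies $\mathbb Eh(x+W)\le0$ for every $x$. Its values lie in $[e^{-t}-1,e^{-t}]$, so Lemma 1 gives $\delta\ge Qh=\Psi(u,v,t)$.

**Upper bound for $\psi\in C^2(\mathbb R)$.** The function $\Psi$ is continuous, is at most $e^{-t}$, and vanishes at $t=0$. So a positive supremum is attained with $t>0$. If the supremum is zero, it is attained at $(-\infty,\infty,1)$.

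Fix a maximizer with $t>0$. We cannot have $u=v=\pm\infty$, since then $\Psi<0$. If $a=0$, then $\Psi$ is strictly decreasing in $u$, so $u=-\infty$. Set $f(\pm\infty)=0$.

*Case $u<v$.* The first-order conditions in $v$, $u$ and $t$ give
$$f(v+bt)=e^{-t}f(v),\qquad f(u-at)=e^{-t}f(u),\qquad Q([u,v]^c)=af(u)+bf(v).\tag{5}$$
Define
$$g(x)=\begin{cases}f(u)e^{(x-u)/a},&x<u,\\ f(x),&u\le x\le v,\\ f(v)e^{-(x-v)/b},&x>v.\end{cases}$$
By the last identity in (5), $g$ is a probability density.

If $v$ is finite, then $\log(f/g)$ is concave on $[v,\infty)$ and vanishes at $v$ and $v+bt$. So $f\ge g$ between these points and $f\le g$ beyond them. The left tail is symmetric. Using (5) again,
$$\mathsf{d_{TV}}(f,g)=\int_{[u-at,\,v+bt]^c}(g-f)=\Psi(u,v,t).$$

It remains to show that $g$ is the density of $W+\xi$ for an independent $\xi\sim\mu$. We claim that $b\psi'\le1$ on $(u,v)$. For finite $v$, this follows from convexity and $\psi(v+bt)-\psi(v)=t$. If $v=\infty$ and the claim fails, then $f(x+bt)<e^{-t}f(x)$ for all large $x$. Replacing $v$ by a large finite value would then increase $\Psi$, a contradiction. In the same way, $a\psi'\ge-1$ on $(u,v)$. Therefore $\mu\ge0$.

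The operator $L=(1+b\partial)(1-a\partial)$ annihilates both tails of $g$. Direct differentiation gives $Lg=\mu$, with the atoms arising from the jumps of $g'$. Testing against smooth cutoffs shows that $\mu(\mathbb R)=\int g=1$. The density $p$ of $W$ satisfies $Lp=\mathsf e_0$, so taking Fourier transforms gives $p*\mu=g$.

*Case $u=v$.* Here $a>0$ and $u$ is finite. Recall that $p(x)=e^{-x/b}/(a+b)$ for $x\ge0$ and $p(x)=e^{x/a}/(a+b)$ for $x<0$. Stationarity under a common shift of $u,v$ and in $t$, together with $\partial_v\Psi\le0$, gives
$$f(u-at)=f(u+bt)=\frac{e^{-t}}{a+b},\qquad f(u)\ge\frac1{a+b}.\tag{6}$$
Let $g=p(\cdot-u)$. On each side of $u$, the function $\log(f/g)$ is concave. It is nonnegative at $u$ and zero at $u-at$ and $u+bt$. So $f\ge g$ on $[u-at,u+bt]$ and $f\le g$ outside, and again $\mathsf{d_{TV}}(f,g)=\Psi(u,u,t)$.

**General $f$.** Both sides of (a) are 1-Lipschitz in $Q$ for total variation. The densities $f*\phi_\eta$ are smooth, positive and log-concave, and converge to $f$ in $L^1$ as $\eta\to0$. Part (a) follows. ∎

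### 7.4 Proof of Corollary 1

Take $b=1$, so that $\sigma=r$. The hazard rate $\phi(z)/\bar\Phi(z)$ increases from $0$ to $\infty$, exceeds $z$, and equals $\sqrt{2/\pi}$ at $0$. Set
$$v=rz,\qquad t=2r(r-z)>0.$$
Then $f(v)=Q((v,\infty))=\bar\Phi(z)$, and
$$f(v+x)=f(v)\,e^{-x+\ell(x)},\qquad\text{where }\ell(x)=\frac{x(t-x)}{2r^2}.\tag{7}$$
So (5) holds with $u=-\infty$ for the exponential source, and with $u=-v$ for the Laplace source when $r>\sqrt{2/\pi}$. In these cases the preceding proof uses only (5). It gives $\delta=H(r)$ and $\delta=2H(r)$ respectively.

If $r\le\sqrt{2/\pi}$ and the source is Laplace, then $f(0)\ge\frac12$. On $[0,\infty)$, the function $\log(f/p)$ initially increases and then tends to $-\infty$. So (6) holds with $u=0$ and some $t>0$, and the identity map is optimal.

In the other Laplace case, $\mu$ consists of two atoms and a density bounded by $(1+r^{-2})f\le(1+\pi/2)f$. Choose one of the three parts with its probability, and sample the continuous part by rejection from $f$. This uses at most $1+\pi/2$ proposals in expectation.

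Finally, $\phi(z)/\bar\Phi(z)=z+z^{-1}+O(z^{-3})$ gives $r-z\sim1/r$. Thus $t\to2$ and $\bar\Phi(z)=\phi(z)/r\sim e\phi(r)/r$. By (7) and dominated convergence,
$$H(r)=\bar\Phi(z)\int_t^\infty e^{-x}\big(1-e^{\ell(x)}\big)dx\sim\frac{e\phi(r)}{2r^3}\int_2^\infty x(x-2)e^{-x}dx=\frac{2\phi(r)}{e\,r^3}.\qquad∎$$

### 7.5 Proof of Theorem 2

Let $p$ be the source noise density. For each $x$, the function $\theta\mapsto p(x-\theta)$ has nonnegative image under $D_h$. The same then holds for $\theta\mapsto KP_\theta(A)$, for every kernel $K$ and set $A$. The coefficients of $D_h$ have absolute sum at most $2$, so $\Delta\le2\delta$.

#### Reformulating the upper bound

We use the randomization criterion. Fix a finitely supported prior $\pi$, finitely many decisions $y$, and losses $\ell_y(\theta)\in[0,1]$. Let $q_y(\theta)$ be the probability that a Bayes rule in the target chooses $y$. For $0<h\le1$,
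$$\sum_y(D_hq_y(\theta))_-\le\Delta,\qquad\sum_y|D_hq_y(\theta)|\le2\Delta+D_h1\le2\Delta+h.\tag{8}$$

Let $R_y=p*(\ell_y\pi)$ and $R=\min_yR_y$. The Bayes risk in the source is $\int R$. Let $L=1-\partial^2$ for the Laplace source and $L=1+\partial$ for the exponential source, so that $Lp=\mathsf e_0$.

The measure $\nu=LR$ is nonnegative and finitely supported. In the Laplace case, each $R_y$ is continuous and consists of finitely many pieces $Ae^x+Be^{-x}$, with only downward jumps in its derivative. A finite minimum has the same properties. In the exponential case, each $e^xR_y$ is a nondecreasing step function, and so is $e^xR$. In both cases $\nu(\mathbb R)=\int R\le1$.

Put $G_y=R_y-R$ and $\omega=\pi+\nu$. Then $LG_y=\ell_y\pi-\nu$, so
$$0\le G_y\le p*\pi,\qquad|LG_y|\le\omega,\qquad\omega(\mathbb R)\le2.$$
Since $\sum_yq_y=1$, the difference of the Bayes risks is
$$\Gamma=-\sum_y\int q_y\,d(LG_y).$$
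We prove that, for every integer $J\ge1$,
$$\Gamma\lesssim J\Delta+2^{-J}.\tag{9}$$
Optimizing over $J$ gives the upper bound.

The idea is to write $G_y$ as a nonnegative combination of bumps at $J+1$ scales, with coefficient bounds that do not depend on $y$. Let $h_j=2^{-j}$. The nodes of level $j$ are the points of $h_j\mathbb Z$, and its cells are the intervals between consecutive nodes.

#### Proof of (9) for the Laplace source

For a node $s$ of level $j$, let
$$\Lambda_{j,s}(x)=\frac{\sinh\big((h_j-|x-s|)_+\big)}{\sinh h_j}.$$
Computing the jumps of its derivative gives, for any function $q$,
$$\int q\,d(L\Lambda_{j,s})=2\coth(h_j)\,D_{h_j}q(s).\tag{10}$$

On a cell $(s,s')$, the Dirichlet Green function of $L$ is
$$\frac{\sinh(\min(x,x')-s)\,\sinh(s'-\max(x,x'))}{\sinh h_j},$$
which is largest at $x'=x$. So if $\rho$ is continuous and $|L\rho|\le\omega$ on $(s,s')$, then on that cell
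$$\big|\rho-\rho(s)\Lambda_{j,s}-\rho(s')\Lambda_{j,s'}\big|\le\sinh(h_j)\,\omega((s,s'))\,\Lambda_{j,s}\Lambda_{j,s'}.\tag{11}$$

*Step 1: a nonnegative decomposition.* Let $w_{j,s}=\sinh(h_j)\,\omega((s-h_j,s+h_j))$. Fix $y$ and set $\rho_0=G_y$. For $j<J$, define
$$c^y_{j,s}=(\rho_j(s)-w_{j,s})_+,\qquad\rho_{j+1}=\rho_j-\sum_sc^y_{j,s}\Lambda_{j,s}.$$
At the last level, set $c^y_{J,s}=\rho_J(s)$. Inside each cell of level $j$ we have $L\rho_{j+1}=LG_y$, so (11) applies to $\rho_{j+1}$.

We show by induction that $\rho_{j+1}\ge0$. At the nodes of level $j$,
$$0\le\rho_{j+1}(s)=\min(\rho_j(s),w_{j,s})\le w_{j,s}.$$
If both coefficients at the ends of a cell vanish, then $\rho_{j+1}=\rho_j\ge0$ on that cell. Otherwise one end, say $s$, has $\rho_{j+1}(s)=w_{j,s}$. Then $\rho_{j+1}(s)\Lambda_{j,s}$ dominates the right side of (11), and again $\rho_{j+1}\ge0$. In particular, all coefficients are nonnegative.

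*Step 2: the size of the coefficients.* We have $c^y_{j+1,s}\le\rho_{j+1}(s)$. At a node of level $j$, this is at most $w_{j,s}$. At the midpoint of a cell $(s,s')$, (11) bounds it by $w_{j,s}+w_{j,s'}+\sinh(h_j)\,\omega((s,s'))$. These bounds do not depend on $y$, and they sum to $O(h_j)$. At level zero, $c^y_{0,s}\le(p*\pi)(s)$, which sums to $O(1)$. Hence, for $0\le j\le J$,
$$2\coth(h_j)\sum_s\max_yc^y_{j,s}\le C.\tag{12}$$

*Step 3: the main term.* Let $Iq=\sum_sq(s)\Lambda_{J,s}$. This interpolation operator fixes every $\Lambda_{j,s}$ with $j\le J$, so
$$IG_y=\sum_{j\le J}\sum_sc^y_{j,s}\Lambda_{j,s}.$$
By (10), integration by parts, and the symmetry of $D_{h_J}$ on the grid, $\int Iq_y\,d(LG_y)=\int q_y\,d(LIG_y)$. Now (8), (10) and (12) give
$$-\sum_y\int Iq_y\,d(LG_y)=-\sum_{j,s}2\coth(h_j)\sum_yc^y_{j,s}D_{h_j}q_y(s)\le C(J+1)\Delta.$$

*Step 4: the interpolation error.* We use a classical argument for bounded second differences (see [15]). Let $\eta_y=q_y-Iq_y$ and $B=\sup_\theta\sum_y|\eta_y(\theta)|<\infty$. For $\theta$ inside a cell of level $J$, let $h$ be its distance to the nearer end.

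The operator $D_h$ annihilates $e^{\pm\theta}$, so $D_h\eta_y(\theta)=D_hq_y(\theta)$. Also, every $\eta_y$ vanishes at the nearer end. By (8),
$$\sum_y|\eta_y(\theta)|\le2\Delta+h_J+B/2.$$
Hence $B\le4\Delta+2h_J$, and $\sum_y\int|\eta_y|\,d|LG_y|\le2B$. Together with Step 3, this proves (9).

#### Proof of (9) for the exponential source

For a cell $S=[s,s+h_j)$, let $\Lambda_{j,s}(x)=e^{-(x-s)}\mathbf 1_S(x)$. Then $\int q\,d(L\Lambda_{j,s})=D_{h_j}q(s)$. Starting from $\rho_0=G_y$, taken right-continuous, define for $j\le J$
$$c^y_{j,s}=\min_S\frac{\rho_j}{\Lambda_{j,s}}\ge0,\qquad\rho_{j+1}=\rho_j-\sum_sc^y_{j,s}\Lambda_{j,s}.$$
On $S$, the step function $e^{x-s}\rho_{j+1}$ has minimum zero and total variation at most $e\,\omega(S)$. So $0\le\rho_{j+1}\le e\,\omega(S)$ there. As in Step 2, it follows that $\sum_s\max_yc^y_{j,s}\le C$ at every level. By (8), the bumps contribute at most $C(J+1)\Delta$ to $\Gamma$.

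For the remainder, take a cell $S$ of level $J$. The measure $L(\rho_{J+1}\mathbf 1_S)$ is bounded in absolute value by
$$\omega|_S+e\,\omega(S)(\mathsf e_s+\mathsf e_{s+h_J}),$$
which does not depend on $y$. It also integrates $e^\theta$ to zero. When integrating against it, we may therefore replace $q_y(\theta)$ by
$$q_y(\theta)-e^{\theta-s}q_y(s)=-e^{\theta-s}D_{\theta-s}q_y(s).$$
Summing over $y$ and $S$ and using (8), the remainder contributes $O(\Delta+h_J)$. This proves (9).

#### The logarithm is necessary

Let $k=2$ for the Laplace source and $k=1$ for the exponential source. Let $\eta=c_02^{-kJ}$ for a small constant $c_0$. Put $B(\theta)=\mathbb P(\theta+W>0)$ and $w_j(\theta)=1+\cos(2^j\pi\theta)$. Define a target on $\{0,\dots,J\}$ by
$$q_j=\frac{B+\eta\,(2^{kj}/10+w_j)}{4J}\quad(1\le j\le J),\qquad q_0=1-\sum_{j\ge1}q_j.$$

*Bounding $\Delta$.* Write $\bar h=\min(h,1)$ and $s_j=(2^j\bar h)^k$. We have
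$$D_hB\ge0,\qquad D_h(1-B)\ge0,\qquad c\bar h^k\le D_h1\le\bar h^k,\qquad|D_hw_j|\le C\min(1,s_j).$$
For small $c_0$, it follows that $q_0\ge0$ and $D_hq_0\ge\frac34D_h1-Cc_0\bar h^k\ge0$. For $j\ge1$,
$$D_hq_j\ge\frac\eta{4J}\big(cs_j-C\min(1,s_j)\big).$$
The right side is negative only if $s_j\le C/c$, and it is always at least $-C\eta s_j/J$. The $s_j$ form a geometric sequence, so $\Delta\lesssim\eta/J$. Therefore $\Delta\log(e/\Delta)\lesssim\eta$.

*Bounding $\delta$.* Let $\theta\in[-2,-1]$. Since $B$ is a multiple of $e^\theta$ on the negative axis, $D_{h_j}B(\theta)=0$. Also $w_j(\theta\pm h_j)=2-w_j(\theta)$. On one third of $[-2,-1]$ we have $w_j\le\frac12$, and there
$$D_{h_j}q_j\le\frac\eta{4J}\Big(\frac1{10}+\frac12-\frac32e^{-1/2}\Big)\le-\frac{3\eta}{40J}.$$
For any kernel $K$, the functions $g_j(\theta)=KP_\theta(\{j\})$ satisfy $D_{h_j}g_j\ge0$. Hence
$$\frac\eta{40}\le\sum_{j\ge1}\int_{-2}^{-1}|D_{h_j}(q_j-g_j)|\le2\int_{-3}^0\sum_j|q_j-g_j|\le12\,\delta(\mathcal U,\mathcal V;K).$$
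So $\delta\ge\eta/480\gtrsim\Delta\log(e/\Delta)$. The upper bound forces $\Delta>0$, and $\Delta\to0$ as $J\to\infty$. ∎

### 7.6 Proof of Theorem 3

**Part (a).** An equivalent formula for $\rho$ is
$$\rho(y)=q(y;-\tfrac12)-\int_\Theta q'_-(y;s)\,ds.\tag{13}$$
Let
$$\beta(s)=\int q'_\pm(y;s)\,dy=\frac{|F'(s)|}{\sigma\sqrt{2\pi}}\le\frac12.$$
Then $\int\rho=1-\int\beta\ge\frac12$. With $\hat\rho=\rho_+/\int\rho_+$, define the Markov kernel
$$K(y\mid x)=\begin{cases}q'_-(y;s)+(1-\beta(s))\hat\rho(y),&x<0,\ s=x+\frac12,\\ q'_+(y;s)+(1-\beta(s))\hat\rho(y),&x\ge0,\ s=x-\frac12.\end{cases}$$
Under $P_\theta$, its output has density
$$\int_\theta^{1/2}q'_-\,ds+\int_{-1/2}^\theta q'_+\,ds+\hat\rho\int\rho=q(\cdot;\theta)+\rho_--\epsilon_\star\hat\rho.$$
The error is therefore exactly $\epsilon_\star$. The functions $q'_\pm$ are multiples of shifted or reflected Rayleigh densities. We sample $\hat\rho$ by rejection from $q(\cdot;-\frac12)\ge\rho_+$, with acceptance probability at least $\frac12$.

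To bound $\epsilon_\star$, let $T=2(\log2)\sigma^2/\alpha>\alpha$. Suppose $\sup_\theta|y-F(\theta)|\le T$. Then $|q'|\le2(\log2)\,q$, and Grönwall's inequality gives
$$\int_{-1/2}^0|q'|\,d\theta\le q(y;-\tfrac12),\qquad\int_0^{1/2}|q'|\,d\theta\le q(y;\tfrac12).$$
So $\rho(y)\ge0$. In particular, $\rho\ge0$ on the range of $F$.

For all other $y$, we have $|y-F(\theta)|>T-\alpha$ for every $\theta$. Since $\rho_-\le\frac12\int|q'|\,d\theta$,
$$\epsilon_\star\le\alpha\,\phi_\sigma(T-\alpha)\le\frac4{\sqrt{2\pi}}\exp\Big\{-\frac{2(\log2)^2\sigma^2}{\alpha^2}\Big\}.$$

**Part (b).** Let $g(\theta)=KP_\theta(A)$ for any kernel $K$ and set $A$. For $s<s'$,
$$g(s)-g(s')\le\int_{s-1/2}^{s'-1/2}K(A\mid x)\,dx.$$
Thus, for nonoverlapping intervals $[s_l,s_l']\subset\Theta$,
$$\sum_l\big(g(s_l)-g(s_l')\big)-g(-\tfrac12)\le0.\tag{14}$$
Take the $m_1$ intervals on which $F$ is nonincreasing, and let $A=\{y>\max F:\rho(y)<0\}$. By (13), replacing $g(\theta)$ by $Q_\theta(A)$ turns the left side of (14) into $\int_A\rho_-$. Hence $\int_A\rho_-\le(2m_1+1)\delta$.

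The other $m-m_1$ intervals give the corresponding bound for $y<\min F$. Adding the two bounds proves (b).

**Part (c).** If $F$ is monotone and $y$ lies outside its range, then $\rho(y)=\min\{q(y;-\frac12),q(y;\frac12)\}\ge0$. So $\epsilon_\star=0$.

If $F(\theta)=|\theta|$, then $\rho(y)=q(y;0)\ge0$ for $y>\frac12$. For $y<0$,
$$\rho(y)=2\phi_\sigma(y-\tfrac12)-\phi_\sigma(y)=-\phi_\sigma(y)\big(1-e^{(y-y_0)/2\sigma^2}\big),$$
where $y_0=\frac14-2\sigma^2\log2$. Since $|y_0|\asymp\sigma^2$, substituting $y=y_0-x$ gives
$$\epsilon_\star\asymp\sigma^{-2}\phi_\sigma(y_0)\asymp\sigma^{-3}e^{-2(\log2)^2\sigma^2}.$$
Parts (a) and (b) complete the proof. ∎

### 7.7 Proof of Theorem 4

**Upper bound.** Let $R_i=P_i*\mu_i$ and $M^s=\bigotimes_iM_i^s$, where $M^s_i=(1-s)Q_i+sR_i$ and $0\le s\le1$. For a set $A\subset\mathbb R^n$, let
$$h_i^s(y_i)=\int\mathbf 1_A(y)\prod_{j\ne i}M_j^s(dy_j)-M^s(A).$$
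Then $\frac d{ds}M^s(A)=\sum_i(R_i-Q_i)h_i^s$.

The functions $h_i^s$ are the projections of $\mathbf 1_A-M^s(A)$ onto mutually orthogonal subspaces of $L^2(M^s)$. Hence $\sum_iM_i^s(h_i^s)^2\le\frac14$. Since $|h^s_i|\le1$ and $(1-s)Q_i\le M_i^s$, dividing $h^s$ by $\max\{1,1/(2\sqrt{1-s})\}$ gives an element of $\mathcal H$. This factor integrates to $5/4$ over $[0,1]$, so
$$\mathsf{d_{TV}}\Big(\bigotimes_iR_i,\bigotimes_iQ_i\Big)\le\frac54\sup_{h\in\mathcal H}\sum_i(Q_i-P_i*\mu_i)h_i.\tag{15}$$

The set $\mathcal H$ is convex and weak-* compact in $(L^\infty)^n$. The sum in (15) is affine in $(\mu_i)$, and it is linear and weak-* continuous in $h$. Under these conditions, the minimax theorem [5] allows us to exchange the infimum over $(\mu_i)$ with the supremum over $h$. The infimum of the right side of (15) is therefore $\frac54\gamma$.

**Lower bound.** Take $h\in\mathcal H$, and put
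$$\xi_i=h_i-\sup_x\mathbb Eh_i(x+W_i),\qquad\gamma_i=Q_i\xi_i.$$
Set $h_i=0$ whenever $\gamma_i<0$, and scale $h$ down if necessary. We may then assume that every $\gamma_i\ge0$, and that $\sum_i\gamma_i\le1$ is arbitrarily close to $\min(1,\gamma)$.

For $y\in\mathbb R^n$, let $S_k=\sum_{i\le k}\xi_i(y_i)$. Let $\tau$ be the first $k$ with $|S_k|\ge3$, or $n$ if there is none. Our test function is
$$S_\tau=\sum_i\mathbf 1\{\tau\ge i\}\,\xi_i(y_i).$$
It lies in $[-5,5]$, because $|\xi_i|\le2$.

The event $\{\tau\ge i\}$ depends only on $y_1,\dots,y_{i-1}$. Under every shift of the source noise, each $\xi_i$ has nonpositive mean, so $\mathbb ES_\tau\le0$.

Under $\bigotimes_iQ_i$, we have $0\le\mathbb ES_k\le1$ and $\operatorname{Var}S_n\le1$. Kolmogorov's maximal inequality gives $\mathbb P(\max_k|S_k|<3)\ge\frac34$. Thus $\mathbb ES_\tau\ge\frac34\sum_i\gamma_i$.

Lemma 1 now gives $\delta_n\ge\frac3{40}\min(1,\gamma)$. The best entrywise error is at least $\delta_n$ and at most $\min(1,\frac54\gamma)\le17\delta_n$. ∎

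### 7.8 Proof of Corollary 2

Take $b=1$, and use $f,v,t,\ell$ from Section 7.4. Let $g$ be the output noise density of the optimal scalar reduction. The densities $f$ and $g$ agree on $[-v,v]$, and $\log(f/g)=\ell(|y|-v)$ outside. Conditionally on $|y|>v$, the excess $|y|-v$ has density $e^{-x}$ under $g$ and $e^{-x+\ell(x)}$ under $f$. Let $m=2n\bar\Phi(z)$ be the expected number of coordinates outside $[-v,v]$.

**Part (a).** By continuity and the asymptotics in Section 7.4, uniformly in $r\ge1$,
$$t\asymp1,\qquad m\asymp N,\qquad nH(r)\asymp N/r^2.$$
The entrywise error is at most $2nH(r)\lesssim N/r^2$. Since $\ell$ is bounded above by a constant,
$$n\chi^2(f\,\|\,g)=m\int_0^\infty e^{-x}(e^{\ell(x)}-1)^2dx\lesssim N/r^4.$$
Pinsker's inequality and $\mathrm{KL}\le\chi^2$ then bound the error by $C\sqrt N/r^2$.

For the lower bound, take every $h_i$ to be the function (4) multiplied by $\min(1,m^{-1/2})$. This tuple lies in $\mathcal H$, so $\gamma\ge2nH(r)\min(1,m^{-1/2})$. Theorem 4 gives the claim.

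**Part (b), upper bound.** The assumption on $r$ gives $m/r^4\sim2en\phi(r)/r^5\to\lambda$. Let $\xi(x)=x(2-x)/2$. For $E\sim\mathsf{Exp}(1)$, we have $\mathbb E\xi(E)=0$ and $\mathbb E\xi(E)^2=2$. Also $r^2\ell\to\xi$.

Let $Z=\log(f/g)(Y)$ with $Y\sim g$. Then $n\mathbb EZ^2\to2\lambda$ and $n\mathbb E|Z|^3=O(m/r^6)\to0$. Since $\mathbb Ee^Z=1$ and $Z$ is bounded above, a Taylor expansion gives $n\mathbb EZ\to-\lambda$.

By Lyapunov's theorem, the log-likelihood ratio $\sum_iZ_i$ converges in law to $\mathcal N(-\lambda,2\lambda)$ under $g^{\otimes n}$. Therefore
$$\mathsf{d_{TV}}(f^{\otimes n},g^{\otimes n})=\mathbb E\big(1-e^{\sum_iZ_i}\big)_+\to2\Phi\big(\sqrt{\lambda/2}\,\big)-1.$$

**Part (b), lower bound.** Let $k=\lfloor m-m^{2/3}\rfloor$. Let $A$ be the event that at least $k$ coordinates lie outside $[-v,v]$, and that the first $k$ excesses $x_1,\dots,x_k$ satisfy $\sum_j\xi(x_j)\ge\sqrt{\lambda k}$.

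Under the target noise, there are at least $k$ such coordinates with probability tending to one. Given their positions, the variables $\xi(x_j)$ are i.i.d., with mean $(2+o(1))/r^2$, variance $2+o(1)$ and bounded third absolute moment. So $\sum_j\xi(x_j)/\sqrt{2k}$ converges in law to $\mathcal N(\sqrt{2\lambda},1)$. The probability of $A$ tends to $\Phi(\sqrt{\lambda/2})$.

Now take any shift of the source noise, and condition on which coordinates lie outside $[-v,v]$. The excesses are independent, and each has a density whose product with $e^x$ is nondecreasing on $(0,\infty)$. Such a density is a mixture of shifted exponential densities. We may therefore write $x_j=a_j+E_j$, where the $E_j$ are i.i.d. $\mathsf{Exp}(1)$ and independent of the random shifts $a_j\ge0$. Then
$$\sum_j\xi(x_j)=\sum_j\xi(E_j)+\sum_j\Big(a_j(1-E_j)-\frac{a_j^2}2\Big).$$
Given the shifts, the last sum has mean $-V/2$ and variance $V$, where $V=\sum_ja_j^2$. By Chebyshev's inequality, it exceeds $k^{1/4}$ with probability at most
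$$\frac{V}{(k^{1/4}+V/2)^2}\le\frac1{2k^{1/4}}.$$
The central limit theorem for $\sum_j\xi(E_j)$ now bounds the probability of $A$ by $\bar\Phi(\sqrt{\lambda/2})+o(1)$, uniformly over all shifts. Applying Lemma 1 to $\mathbf 1_A$ completes the proof. ∎
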